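\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Lcd{\Lambda_{\mathsf{cd}}}
\newcommand\Lp{\Lambda_{\mathsf{cd}}^{\oplus}}
\newcommand\D{\widetilde{\mathsf D}}
\newcommand\Nat{\mathbb N}
\newcommand\To{\Rightarrow}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\rel[1]{\sem{#1}^{\mathbf{Rel}}}
\newcommand\fin[1]{\llparenthesis #1\rrparenthesis}
\newcommand\Pc{\mathsf P}
\newcommand\e{\mathsf e}
\newcommand\eps{\varepsilon}
\newcommand\nul{\mathbf 0}
\newcommand\num[1]{\underline{#1}}
\newcommand\Y{\mathsf Y}
\newcommand\If{\mathsf{if}}
\newcommand\Let{\mathsf{let}}
\newcommand\Use{\mathsf{use}}
\newcommand\Mark{\mathsf{mark}}
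\newcommand\Once{\mathsf{once}}
\newcommand\Coin{\mathsf{coin}}
\newcommand\Dup{\mathsf{dup}}
\newcommand\Tw{\mathsf{tw}}
\newcommand\Val{\mathsf{val}}
\newcommand\Case{\mathsf{case}}
\newcommand\pc{\smallbreak\noindent$\blacktriangleright$\ }

\title{Full abstraction for a coherent differential PCF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ehrhard's coherent differential PCF is adequate for its relational
  semantics: the two agree on integer programs without explicit sums.
  We settle the corresponding question at all types. We first reduce
  coherent differentiation to a ground operation which reports whether
  a variable has been evaluated. This gives an adequate operational
  semantics for all typed terms, including explicit sums and a fair
  coin. With the coin, the observational preorder is exactly the order
  of probabilistic coherence spaces, a property which fails for
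  probabilistic PCF. Without the coin, none of the categorical models
  of the calculus is fully abstract, and the observational preorder is
  undecidable already on finitary terms.
\end{abstract}

\section{Introduction}

When a program denotes a power series, each monomial records how many
times the argument is evaluated, and the derivative at $0$ selects the
computations which evaluate it once. Differentiation thus lets a
language observe its own use of resources. The differential
$\lambda$-calculus~\cite{ER03} pays for this with unrestricted sums of
terms. Coherent differentiation~\cite{Ehr23a} keeps these sums under
control, and Ehrhard~\cite{Ehr23b} has derived from it an extension
$\Lcd$ of PCF. This calculus has a type $\D A$ of summable pairs and an
operator which turns $M:A\To B$ into $\D M:\D A\To\D B$, denoting
$(x,y)\mapsto(f(x),f'(x)\cdot y)$ when $M$ denotes $f$.

The main theorem of~\cite{Ehr23b} says that a deterministic Krivine
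machine evaluates a closed term $M$ of the integer type $\iota$ to
$\nu$ if and only if $\nu$ belongs to the relational interpretation
$\rel M$. It concerns one type, a calculus without probabilistic
choice, and the terms that the machine accepts, which contain no
explicit sum. The theory has since been surveyed in~\cite{Ehr24} and
generalized, on the categorical side, to Taylor
expansion~\cite{EW25,TW26} and to monoids of degrees~\cite{EW26}. To our
knowledge the adequacy theorem has not been extended to higher types.

Such an extension is a \emph{full abstraction} theorem: the order of
the model should be the preorder observed by program contexts. For
probabilistic PCF, Ehrhard, Pagani and Tasson~\cite{EPT18} proved that
probabilistic coherence spaces (PCSs,~\cite{DE11}) capture observational
\emph{equivalence}, and showed that they do not capture the
\emph{preorder}. Relational models are fully abstract for several
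resource calculi~\cite{BCEM12,LMM13}, but these rely on the unrestricted
sums that $\Lcd$ is designed to avoid.

\subsection{Contents}
We write $\Lp$ for $\Lcd$ extended with a fair coin, and $\sem M$ for
the interpretation of $M$ in PCSs.

\subsubsection{Adequacy for the whole calculus}
In Section~\ref{sec:core} we translate $\Lp$, explicit sums included,
into a core calculus whose differential constructs have ground type.
The main one, $\Use(t,M)$, runs $M$, reports whether the variable $t$
has been evaluated zero times or once, and fails on a second evaluation.
It needs two reduction rules and no differential substitution. In
Section~\ref{sec:adequacy} we prove that $\sem M_v$ is the probability
that $M$ evaluates to $v$, for every closed term of ground type
(Theorem~\ref{th:adequacy}). Evaluation is deterministic when $M$
contains no coin.

The construct $\Use$ is akin to the operator $\mathsf{catch}$
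of~\cite{CF92} and to the tagged perturbations of forward
differentiation~\cite{SP08}. One of its rules is the counterpart of the
writable cells that~\cite{Ehr23b} credits to Geoffroy. Our adequacy
proof uses no logical relation. It charges a scalar to each reduction
step, following the idea that quantitative models measure execution
time~\cite{dC18,LMMP13,Ehr22}.

\subsubsection{Full abstraction}
In Section~\ref{sec:fa} we prove that, at every type of $\Lp$,
\[
  M\text{ is observationally below }N
  \quad\Longleftrightarrow\quad \sem M\leq\sem N
\]
(Theorem~\ref{th:fa}). More precisely, each point $a$ of each type has
a test which succeeds on $M$ with probability proportional to
$\sem M_a$. Thus $a\in\rel M$ if and only if this test can succeed, which
is the theorem of~\cite{Ehr23b} at all types. The tests follow the
pattern of~\cite{BCEM12,LMM13,EPT18}. The coin makes their sums
legitimate, and derivatives isolate a single coefficient.

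\subsubsection{The deterministic calculus}
One would like to dispense with the coin. We prove in
Section~\ref{sec:det} that this is impossible, whatever the model: no
categorical model in the sense of~\cite{Ehr23b} is even equationally
fully abstract for $\Lcd$ (Theorem~\ref{th:nomodel}). The argument is
modeled on Plotkin's parallel-or test~\cite{Plo77} and on its treatment
by logical relations~\cite{Sie92}. The undefinable function is here the
exchange of the two components of a summable pair.

Adding this function to the syntax does not make the problem easy. We
embed the observational preorder of finitary PCF, which is
undecidable~\cite{Loa01}, into that of $\Lcd$. The embedding remains
valid when all computable operations on ground types are added
(Theorem~\ref{th:loader}).

\section{Preliminaries}

\subsection{Notations}
We write $[a_1,\dots,a_k]$ for a finite multiset. For a multiset $m$
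and a vector $x$ we set $x^m=\prod_ax_a^{m(a)}$ and $m!=\prod_am(a)!$.
The basis vector of index $a$ is $\e_a$, and $[u^r]F$ is the
coefficient of $u^r$ in the power series $F$. The letters $r,r'$ range
over $\{0,1\}$, and $\delta$ over words on this alphabet.

\subsection{Syntax of $\Lcd$}
We recall~\cite[Section~4]{Ehr23b}. The types are
$A,B::=\D^d\iota\mid A\To B$, with $\D(A\To B)=(A\To\D B)$. We call
\emph{ground} the types $G=\D^d\iota$, so that each type has the form
$A_1\To\cdots\To A_k\To G$. The terms are
\[
  x\mid\lambda x.M\mid MN\mid\Y M\mid\num\nu\mid O(M)\mid
  \If^d(M,P,Q)\mid\Let^d(x,M,N)\mid\D M\mid\nul\mid M+N
\]
where $O$ is one of the following operators:
\begin{gather*}
  \mathsf{succ}^d,\mathsf{pred}^d:\D^d\iota\to\D^d\iota\qquad
  \pi^d_r:\D^{d+1}A\to\D^dA\qquad
  \iota^d_r:\D^dA\to\D^{d+1}A\\
  \theta^d:\D^{d+2}A\to\D^{d+1}A\qquad
  \mathsf c^d_l:\D^{d+l+2}A\to\D^{d+l+2}A\,.
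\end{gather*}
We omit the superscript $d$ when it is $0$. The first five constructs
are typed as in PCF, $\nul$ has every type, and $\D M:\D A\To\D B$ if
$M:A\To B$. If $M:\D^d\iota$, then $\If^d(M,P,Q):\D^dA$ when $P,Q:A$,
and $\Let^d(x,M,N):\D^dA$ when $N:A$ under the assumption $x:\iota$.

A \emph{linear frame} $L$ is one of $\lambda x.[\,]$, $[\,]N$,
$O([\,])$, $\If^d([\,],P,Q)$, $\Let^d(x,[\,],N)$ and $\D[\,]$. The
relation $\to_{\mathsf{lin}}$ is the closure under linear frames of
$L[\nul]\to_{\mathsf{lin}}\nul$ and
$L[M_0+M_1]\to_{\mathsf{lin}}L[M_0]+L[M_1]$. Sums are typed by three
rules:
\begin{equation}\label{eq:sumrules}
  \frac{\Gamma\vdash M:\D^{d+1}A}
  {\Gamma\vdash\pi^d_0(M)+\pi^d_1(M):\D^dA}\qquad
  \frac{\Gamma\vdash M_0+M_1:\D^{d+1}A}
  {\Gamma\vdash\pi^d_1(M_0)+\pi^d_0(M_1):\D^dA}\qquad
  \frac{\Gamma\vdash M:A\quad M\to_{\mathsf{lin}}M'}{\Gamma\vdash M':A}
\end{equation}
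The calculus $\Lp$ has in addition a constant $\Coin:\iota$.

\subsection{Interpretation in probabilistic coherence spaces}
\label{sec:pcs}
The following facts come from~\cite{DE11} and~\cite[Sections~3.4, 5
and~7]{Ehr23b}. A type $A$ has a countable web $|A|$ and a set $\Pc A$
of nonnegative vectors indexed by $|A|$. We have
$|\D^d\iota|=\{0,1\}^d\times\Nat$, and $\Pc(\D^d\iota)$ is the set of
sub-probability distributions. The points of $|A\To B|$ are the pairs
$(m,b)$ where $m$ is a finite multiset on $|A|$ and $b\in|B|$. A vector
$f$ belongs to $\Pc(A\To B)$ if
\begin{equation}\label{eq:app}
  f(x)=\sum_{m,b}f_{m,b}\,x^m\,\e_b
\end{equation}
belongs to $\Pc B$ for all $x\in\Pc A$, and this function determines
$f$. Vectors are ordered coefficientwise. The set $\Pc A$ is downward
closed and closed under suprema of increasing sequences, and the
operations of the model preserve these suprema.

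Each point $a\in|A|$ ends with a point of a ground type. We write
$\delta\ast a$ for the result of prefixing $\delta$ to the word of this
last point, and we extend the notation linearly to vectors. An element
of $\Pc(\D A)$ is uniquely written $x=0\ast x^{(0)}+1\ast x^{(1)}$.

A term $\Gamma\vdash M:A$ denotes a power series $\sem M$ with
nonnegative coefficients, which maps environments $\rho$ for $\Gamma$
into $\Pc A$. It does not depend on the typing derivation. Variables,
abstraction and application are interpreted as usual, $\Y$ is the least
fixpoint, $\sem{\num\nu}=\e_\nu$, $\sem\nul=0$ and
$\sem{M+N}=\sem M+\sem N$. We set $\sem\Coin=\frac12(\e_0+\e_1)$, which
amounts to treating $\Coin$ as a variable with this value. Moreover
\begin{align}
  \sem{\Let^d(x,M,N)}\rho
  &=\sum_{\delta,\nu}(\sem M\rho)_{(\delta,\nu)}\;
    \delta\ast\sem N(\rho,\e_\nu)\label{eq:let}\\
  \big(\sem{\D M}\rho\,(x)\big)^{(r)}
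  &=[u^r]\;\sem M\rho\,(x^{(0)}+u\,x^{(1)})\,.\label{eq:D}
\end{align}
The clause for $\If^d(M,P,Q)$ is~\eqref{eq:let} with
$\sem N(\rho,\e_\nu)$ replaced by $\sem P\rho$ if $\nu=0$ and by
$\sem Q\rho$ otherwise.

An operator $O$ acts linearly, by applying a partial function
$\varphi_O$ to the final ground point $(\delta,\nu)$. The operators
$\mathsf{succ}^d$ and $\mathsf{pred}^d$ act on $\nu$. The operator
$\pi^d_r$ deletes the $(d+1)$-th letter of $\delta$, and is undefined if
this letter is not $r$. The operator $\iota^d_r$ inserts $r$ at that
position, and $\mathsf c^d_l$ rotates the $l+2$ letters which start
there. Last, $\theta^d$ replaces the letters in positions $d+1$ and
$d+2$ by their sum, and is undefined if this sum is $2$.

Every linear frame acts linearly on the interpretation of its hole. For
$M$ in $\Lcd$, the relational interpretation $\rel M$ is the support of
$\sem M$. We take this as a definition for $\Lp$.

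\section{A core calculus}\label{sec:core}

\subsection{Syntax and semantics}
The \emph{core calculus} has the same types as $\Lcd$. It has variables,
abstraction, application, $\Y$ and $\Coin$. For each ground type $G$ it
has a \emph{value} $\num v$ for every $v\in|G|$, denoting $\e_v$, and a
constant $\Omega$, denoting $0$. Its other constructs are listed below,
where $G,H$ are ground, $\varphi$ is any computable partial function
from $|G|$ to $|H|$ with decidable domain, and $\rho$ is omitted when it
does not change.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
  \text{term}&\text{premises}&\text{interpretation}\\\hline
  \varphi(M):H & M:G &
  \sum_{v\in\operatorname{dom}\varphi}\sem M_v\,\e_{\varphi(v)}\\[2pt]
  \If(M,P,Q):G & M:\iota,\ \ P,Q:G &
  \sem M_0\sem P+\big(\sum_{\nu>0}\sem M_\nu\big)\sem Q\\[2pt]
  \Let(x,M,N):\D^dG & M:\D^d\iota,\ \ x:\iota\vdash N:G &
  \text{as in~\eqref{eq:let}}\\[2pt]
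  \Mark(M,N):G & M:\iota,\ \ N:\D G &
  \sem N^{(0)}+\sem M_0\sem N^{(1)}\\[2pt]
  \Use(t,M):\D G & t:\iota\vdash M:G &
  \sum_{r}r\ast[u^r]\,\sem M(\rho,u\,\e_0)
\end{array}
\]
The variable $t$ is bound in $\Use(t,M)$. Each clause defines a power
series with nonnegative coefficients whose values have mass at most $1$;
for $\Use$, the mass is bounded by that of $\sem M(\rho,\e_0)$. Core
terms are therefore interpreted in the same model as $\Lp$.

We write $(\delta,\nu)\preceq(\delta',\nu')$ if $\nu=\nu'$ and
$\delta\leq\delta'$ letter by letter. A partial function $\varphi$ is
\emph{monotone} if $\varphi(v)\preceq\varphi(v')$ whenever
$v\preceq v'$ are both in its domain. A core term is \emph{monotone} if
all the functions $\varphi$ occurring in it are. All the $\varphi_O$ are
monotone.

\subsection{The typing of sums}
The last rule of~\eqref{eq:sumrules} is not directed by the syntax, so
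we first eliminate it. Let $\vdash'$ be the system in which the
rules~\eqref{eq:sumrules} are replaced by a single rule, deriving
$\Gamma\vdash'M_0+M_1:A$ from $\Gamma\vdash'M_0\bowtie M_1:A$. This
auxiliary judgment is generated as follows.
\begin{itemize}
\item[(s1)] If $\Gamma\vdash'M:\D^{d+1}A$, then
  $\Gamma\vdash'\pi^d_0(M)\bowtie\pi^d_1(M):\D^dA$.
\item[(s2)] If $\Gamma\vdash'M_0\bowtie M_1:\D^{d+1}A$, then
  $\Gamma\vdash'\pi^d_1(M_0)\bowtie\pi^d_0(M_1):\D^dA$.
\item[(s3)] If $\Delta\vdash'M_0\bowtie M_1:B$, and the typing rule of
  the linear frame $L$ leads from $\Delta\vdash[\,]:B$ to
  $\Gamma\vdash L:A$ with its other premises derivable in $\vdash'$,
  then $\Gamma\vdash'L[M_0]\bowtie L[M_1]:A$.
\end{itemize}

\begin{lemma}\label{lem:sums}
  $\Gamma\vdash M:A$ if and only if $\Gamma\vdash'M:A$.
\end{lemma}
\begin{proof}
  Reading $\bowtie$ as $+$, the rules (s1)--(s3) are derivable
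  from~\eqref{eq:sumrules}. Conversely, we check that $\vdash'$ is
  closed under~\eqref{eq:sumrules}. In $\vdash'$ the outermost construct
  of a term determines the last rule, so all rules can be inverted. The
  first two rules of~\eqref{eq:sumrules} then follow from (s1) and (s2).
  For the third we use induction on $M\to_{\mathsf{lin}}M'$. The case
  $M'=\nul$ is trivial. If $M=L[M_0+M_1]$ and $M'=L[M_0]+L[M_1]$, two
  inversions give the premises of (s3). For a step under a frame, invert
  the rule of the frame and apply the inductive hypothesis.
\end{proof}

\subsection{The translation}

\begin{proposition}\label{prop:translation}
  From a derivation of $\Gamma\vdash M:A$ in $\Lp$ one can compute a
  monotone core term $\Gamma\vdash M^\flat:A$ such that
  $\sem{M^\flat}=\sem M$. It contains $\Coin$, or $\Y$, only if $M$
  does.
\end{proposition}
\begin{proof}
  We use induction on a derivation in $\vdash'$. At the same time we
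  associate with each derivation of $\Gamma\vdash'M_0\bowtie M_1:A$ a
  monotone core term $\Gamma,t:\iota\vdash W:A$ such that
  \begin{equation}\label{eq:witness}
    \sem W(\rho,w)=\sem{M_0}\rho+w_0\,\sem{M_1}\rho
    \qquad\text{for all }w\in\Pc\iota\,.
  \end{equation}
  Below, $\vec y$ and $\vec z$ are lists of fresh variables which bring
  a term to ground type.

  \pc The translation commutes with variables, abstraction, application,
  $\Y$, numerals and $\Coin$. We set $\nul^\flat=\lambda\vec y.\Omega$
  and
  \begin{align*}
    O(M)^\flat&=\lambda\vec y.\,\varphi_O(M^\flat\vec y)\\
    \Let^d(x,M,N)^\flat&=\lambda\vec y.\,\Let(x,M^\flat,N^\flat\vec y)\\
    \If^d(M,P,Q)^\flat
    &=\lambda\vec y.\,\Let(x,M^\flat,\If(x,P^\flat\vec y,Q^\flat\vec y))\\
    (\D M)^\flat&=\lambda x.\lambda\vec y.\,
    \Use\big(t,\;M^\flat\,(\lambda\vec z.\Mark(t,x\,\vec z))\,\vec y\big)\,.
  \end{align*}
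  Each right-hand side computes the corresponding clause of
  Section~\ref{sec:pcs}, whatever core terms stand for the translated
  subterms. For the last one, when $t$ has value $u\,\e_0$ the term
  $\lambda\vec z.\Mark(t,x\,\vec z)$ denotes $x^{(0)}+u\,x^{(1)}$, and we
  obtain~\eqref{eq:D}.

  \pc For a sum we set $(M_0+M_1)^\flat=W[\num0/t]$, which is correct
  by~\eqref{eq:witness}.

  \pc For (s1) let $W=\lambda\vec y.\Mark(t,\psi(M^\flat\vec y))$, where
  the monotone function $\psi$ moves the $(d+1)$-th letter to the front.

  \pc For (s2) let $W'$, with variable $t'$, be associated with the
  premise. Then $\Use(t',W'\vec y)$ denotes
  $0\ast\sem{M_0\vec y}+1\ast\sem{M_1\vec y}$. For $\delta$ of length
  $d$, let $\chi((r\delta r')\ast v)=(r\delta)\ast v$ if $r+r'=1$, and
  let $\chi$ be undefined otherwise. This function is monotone, and
  $W=\lambda\vec y.\Mark(t,\chi(\Use(t',W'\vec y)))$
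  satisfies~\eqref{eq:witness}.

  \pc For (s3) let $W$ be the translation of the frame $L$, with the
  term associated with the premise in its hole.
  Equation~\eqref{eq:witness} follows from the linearity of $L$.
\end{proof}

\section{Adequacy}\label{sec:adequacy}

\subsection{Reduction rules}
The evaluation contexts of the core calculus are
\[
  E::=[\,]\mid E\,N\mid\varphi(E)\mid\If(E,P,Q)\mid\Let(x,E,N)\mid
  \Mark(M,E)\mid\Use(t,E)\,.
\]
Let $\mathsf p_\delta$ be the function $v\mapsto\delta\ast v$. The
following rules apply in any evaluation context, bound variables being
kept distinct.
\begin{align*}
  (\lambda x.M)N&\to M[N/x] &
  \Y M&\to M(\Y M)\\
  \If(\num0,P,Q)&\to P &
  \If(\num{\nu+1},P,Q)&\to Q\\
  \varphi(\num v)&\to\num{\varphi(v)}\quad\text{if defined} &
  \Let(x,\num{(\delta,\nu)},N)&\to\mathsf p_\delta(N[\num\nu/x])\\
  \Mark(M,\num{0\ast v})&\to\num v &
  \Mark(M,\num{1\ast v})&\to\If(M,\num v,\Omega)\\
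  \Use(t,\num v)&\to\num{0\ast v} &
  \Use(t,E[t])&\to\mathsf p_1\big(E[\num0][\Omega/t]\big)
\end{align*}
In addition $\Coin$ reduces to $\num0$ and to $\num1$, each with
probability $\frac12$. The last displayed rule answers the first call to
$t$, records it, and makes any later call fail.

A \emph{program} is a closed term of ground type. The rules preserve
types. A program which is not a value is uniquely of the form $E[R]$,
where $R$ is one of the following:
\begin{itemize}
\item $\Coin$, or the left-hand side of a displayed rule other than the
  last;
\item a variable, which must be bound by a frame $\Use(t,-)$ of $E$, so
  that the last rule applies to this frame;
\item $\Omega$, or $\varphi(\num v)$ with $\varphi(v)$ undefined, in
  which case we say that the program is \emph{stuck}.
\end{itemize}
Hence $\Coin$ is the only source of branching. We write
$\Pr(M\Downarrow v)$ for the probability that the program $M$ reduces to
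$\num v$. For a program $M$ of $\Lp$, it means
$\Pr(M^\flat\Downarrow v)$.

\subsection{A discounted interpretation}
For $z\in[0,1]$ we define $\sem M^z$ on core terms like $\sem M$, with
three changes. The clauses for abstraction, $\Coin$, $\varphi$ and $\If$
are multiplied by $z$. The clauses for $\Let$, $\Mark$ and $\Use$ are
multiplied by $z^2$. Last, $\sem{\Y M}^z\rho$ is the least fixpoint of
$z\sem M^z\rho$. By induction on $M$, the series $\sem M^z$ is a morphism
of the model which increases with $z$, and continuity gives
\begin{equation}\label{eq:limit}
  \sup_{z<1}\sem M^z=\sem M^1=\sem M\,.
\end{equation}
Variables are not discounted, so the usual substitution lemma holds:
$\sem{M[N/x]}^z\rho=\sem M^z(\rho,\sem N^z\rho)$.

\begin{lemma}\label{lem:step}
  If the program $M$ is stuck, then $\sem M^z=0$. If it reduces in one
  step to the terms $M_i$ with probabilities $p_i$, then
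  $\sem M^z=z^j\sum_ip_i\sem{M_i}^z$ for some $j\in\{1,2\}$.
\end{lemma}
\begin{proof}
  Each frame of an evaluation context acts linearly on the
  interpretation of its hole. This proves the first claim and reduces
  the second to the rules themselves, in an arbitrary environment
  $\rho$.

  \pc For the rules of application, $\Y$, $\If$, $\varphi$ and $\Coin$,
  the equation holds with $j=1$ by the definitions and the substitution
  lemma.

  \pc For $\Mark(M,\num{0\ast v})$ and $\Use(t,\num v)$ it holds with
  $j=2$.

  \pc For $\Let$ and $\Mark(M,\num{1\ast v})$ it holds with $j=1$: the
  redex carries a factor $z^2$, and the new construct $\mathsf p_\delta$
  or $\If$ carries a factor $z$.

  \pc Consider $\Use(t,E[t])$. By linearity of $E$,
  \[
    \sem{E[t]}^z(\rho,u\,\e_0)=u\,\sem{E[\num0]}^z(\rho,u\,\e_0)\,.
  \]
  The coefficient of $u^0$ is $0$. The coefficient of $u^1$ is
  $X=\sem{E[\num0]}^z(\rho,0)=\sem{E[\num0][\Omega/t]}^z\rho$. So the
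  redex denotes $z^2\,(1\ast X)$ and its reduct denotes $z\,(1\ast X)$.
\end{proof}

\begin{theorem}[Adequacy]\label{th:adequacy}
  For every program $M:G$ of the core calculus or of $\Lp$, and every
  $v\in|G|$, we have $\Pr(M\Downarrow v)=\sem M_v$. If $M$ contains no
  $\Coin$, its evaluation is deterministic and returns $v$ if and only
  if $\sem M_v\neq0$.
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:translation} we may assume that $M$ is a core
  term. Let $q_n(M)$ be the probability of reaching $\num v$ in at most
  $n$ steps. We prove by induction on $n$ that
  \[
    q_n(M)\leq\sem M_v\qquad\text{and}\qquad\sem M^z_v\leq q_n(M)+z^n\,.
  \]
  If $M$ is a value or is stuck, then $q_n(M)=\sem M^z_v$ for all $z$.
  Otherwise, the case $n=0$ holds because $q_0(M)=0$ and
  $\sem M^z_v\leq1$. For the inductive step we have
  $q_{n+1}(M)=\sum_ip_iq_n(M_i)$. Lemma~\ref{lem:step} with $z=1$ gives
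  the first inequality, and the same lemma gives
  \[
    \sem M^z_v\leq z\sum_ip_i\big(q_n(M_i)+z^n\big)\leq q_{n+1}(M)+z^{n+1}\,.
  \]
  Letting $n\to\infty$ we get
  $\sem M^z_v\leq\Pr(M\Downarrow v)\leq\sem M_v$ for all $z<1$. We
  conclude by~\eqref{eq:limit}.
\end{proof}

In particular the result of a program of $\Lp$ does not depend on its
typing derivation. On the terms accepted by the machines
of~\cite{Ehr23b}, it is the result that they compute, since both are
characterized by $\rel M$.

\section{Full abstraction}\label{sec:fa}

A \emph{test} of type $A$ is a closed term $T:A\To\iota$. For closed
terms $M,N:A$ of $\Lp$ we write $M\lesssim^\oplus N$ if
\[
  \Pr(TM\Downarrow0)\leq\Pr(TN\Downarrow0)
  \qquad\text{for all tests $T$ of }\Lp\,.
\]
Open terms are compared by abstracting their variables. We use three
abbreviations in $\Lp$, the last one for $M:\iota$:
\[
  M;N=\If(M,N,\nul)\qquad M\oplus N=\If(\Coin,M,N)\qquad
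  \Once(t,M)=\pi_1\big((\D\,\lambda t.M)\,\iota_1(\num0)\big)\,.
\]
We have $\sem{M;N}=\sem M_0\sem N$ and, by~\eqref{eq:D},
$\sem{\Once(t,M)}\rho=[u^1]\sem M(\rho,u\,\e_0)$.

\begin{lemma}\label{lem:tests}
  For every type $A$ and $a\in|A|$ there are closed terms $P_a:A$ and
  $T_a:A\To\iota$ of $\Lp$, and rational numbers $p_a,q_a>0$, such that
  \[
    \sem{P_a}=p_a\,\e_a\qquad\text{and}\qquad
    \sem{T_a}(x)=q_a\,x_a\,\e_0\quad\text{for all }x\in\Pc A\,.
  \]
\end{lemma}
\begin{proof}
  By induction on $A$.

  \pc Let $A=\D^d\iota$ and $a=(r_1\cdots r_d,\nu)$. Define
  $Z_0(M)=M;\num0$ and
  $Z_{\kappa+1}(M)=\Let(y,M,\If(y,\nul,Z_\kappa(\mathsf{pred}(y))))$,
  so that $\sem{Z_\kappa(M)}=\sem M_\kappa\,\e_0$. We take $p_a=q_a=1$ and
  \[
    P_a=\iota_{r_1}(\cdots\iota_{r_d}(\num\nu))\qquad
    T_a=\lambda x.Z_\nu\big(\pi_{r_d}(\cdots\pi_{r_1}(x))\big)\,.
  \]

  \pc Let $A=B\To C$ and $a=(m,c)$ with $m=[b_1,\dots,b_k]$. We set
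  \begin{align*}
    P_a&=\lambda x.\;T_{b_1}x\,;(\cdots;(T_{b_k}x\,;P_c))\\
    U&=(t_1;P_{b_1})\oplus\big(\cdots\oplus((t_k;P_{b_k})\oplus\nul)\big)\\
    T_a&=\lambda f.\,\Once\big(t_1,\cdots\Once(t_k,T_c(f\,U))\big)
  \end{align*}
  where $U=\nul$ if $k=0$. The term $P_a$ denotes the function
  $x\mapsto p_c\prod_jq_{b_j}\cdot x^m\,\e_c$, that is, the vector
  $p_a\e_a$ with $p_a=p_c\prod_jq_{b_j}$.

  Let $w_j=2^{-j}p_{b_j}$. When each $t_j$ has value $u_j\e_0$, the term
  $U$ denotes $\sum_jw_ju_j\e_{b_j}$. Therefore
  \[
    \sem{T_a}(f)=q_c\sum_{m'}f_{m',c}\;[u_1\cdots u_k]
    \prod_{b\in|B|}\Big(\sum_{j:\,b_j=b}w_ju_j\Big)^{m'(b)}\,\e_0\,.
  \]
  The monomial $u_1\cdots u_k$ occurs in the product only if $m'=m$, and
  its coefficient is then $m!\prod_jw_j$. So we can take
  $q_a=q_c\,m!\prod_jw_j$.
\end{proof}

\begin{theorem}[Full abstraction]\label{th:fa}
  Let $M,N:A$ be closed terms of $\Lp$.
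  \begin{enumerate}
  \item $\Pr(T_aM\Downarrow0)=q_a\sem M_a$ for all $a\in|A|$. In
    particular $a\in\rel M$ if and only if $\Pr(T_aM\Downarrow0)>0$.
  \item $M\lesssim^\oplus N$ if and only if $\sem M\leq\sem N$.
  \item $\rel M\subseteq\rel N$ if and only if, for all tests $T$ of
    $\Lp$, $\Pr(TM\Downarrow0)>0$ implies $\Pr(TN\Downarrow0)>0$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The first statement follows from Lemma~\ref{lem:tests} and
  Theorem~\ref{th:adequacy}. It shows that each observational condition
  implies the corresponding denotational one. Conversely, by
  Theorem~\ref{th:adequacy},
  \[
    \Pr(TM\Downarrow0)=\sum_m\sem T_{m,0}\,\sem M^m\,.
  \]
  This number increases with $\sem M$. If it is nonzero, it remains so
  when $\sem M$ is replaced by a vector with a larger support.
\end{proof}

\begin{remark}
  When $A$ is a type of PCF, the only differential construct in the
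  tests $T_a$ is $\Once$. So adding to probabilistic PCF the single
  operation ``derivative at $0$ of a function of type $\iota\To\iota$''
  makes PCSs inequationally fully abstract. The terms
  $\lambda x.x;(x;\num0)$ and $\lambda x.x;\num0$ illustrate the failure
  found in~\cite{EPT18}. They denote $x_0^2\,\e_0$ and $x_0\,\e_0$, which
  are ordered pointwise but not coefficientwise, and
  Theorem~\ref{th:fa} makes them observationally incomparable.
\end{remark}

\section{The deterministic calculus}\label{sec:det}

In this section no term contains $\Coin$. For closed terms $M,N:A$ of
$\Lcd$ we write $M\lesssim N$ if, for every test $T$ of $\Lcd$, the
program $TN$ returns $0$ whenever $TM$ does. We write $\simeq$ for the
associated equivalence.

\subsection{Nilpotent scalars and normal forms}
Let $\mathbb W_n$ be the commutative semiring of the sums
$\sum_{S\subseteq\{1,\dots,n\}}w_S\,\eps^S$ with $w_S\in[0,\infty]$,
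where $\eps^S=\prod_{i\in S}\eps_i$, $\eps_i^2=0$ and $0\cdot\infty=0$.
It has countable sums, over which products distribute. Let
$V_A=\bigcup_n\mathbb W_n^{|A|}$. Each vector of $V_A$ thus involves
finitely many $\eps_i$. Formula~\eqref{eq:app} defines an application
$V_{A\To B}\times V_A\to V_B$.

The series $\sem M$ can be evaluated on environments with values in the
sets $V_A$. The clauses which interpret terms without $\Y$ are
identities between power series with nonnegative coefficients, so they
remain valid in such environments. For $\Use$, they give the following.
If $\eps_i$ does not occur in $\rho$ and $x=\sem{\Use(t,M)}\rho$, then
\begin{equation}\label{eq:use}
  \sem M(\rho,\eps_i\e_0)=x^{(0)}+\eps_i\,x^{(1)}\,,
\end{equation}
and this equation determines $x$. We call a vector of ground type
\emph{definite} if it is $0$ or of the form $\eps^S\e_v$.

The \emph{normal bodies} are the core terms of ground type generated by
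\begin{align*}
  B::={}&y\,(\lambda\vec z_1.B)\cdots(\lambda\vec z_k.B)\mid\num v\mid
  \Omega\mid\varphi(B)\\
  &\mid\If(B,B,B)\mid\Let(y,B,B)\mid\Mark(B,B)\mid\Use(t,B)\,.
\end{align*}

\begin{lemma}\label{lem:normal}
  For every core test $T$ there are normal bodies $B_n$ such that
  $\sem T$ is the supremum of the increasing sequence
  $\sem{\lambda x.B_n}$. If $T$ is monotone, so are the $B_n$.
\end{lemma}
\begin{proof}
  Replace each $\Y M$ by the $n$-th iterate of $M$ on
  $\lambda\vec y.\Omega$. By continuity the interpretations of these
  terms increase to $\sem T$. Regard the remaining ground constructs as
  constants of the simply typed $\lambda$-calculus, the binders being
  abstractions, and take long $\beta\eta$-normal forms.
\end{proof}

\subsection{No model is fully abstract}
We extend $\preceq$ to a logical relation on the sets $V_A$. At a ground
type, $x\preceq x'$ means that both vectors are definite and that, if
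$x=\eps^S\e_v$ and $x'=\eps^{S'}\e_{v'}$ are both nonzero, then
$S\subseteq S'$ and $v\preceq v'$. At a function type, $f\preceq f'$
means that $f(x)\preceq f'(x')$ whenever $x\preceq x'$.

\begin{lemma}\label{lem:monotone}
  If $M$ is a monotone core term without $\Y$ and $\rho\preceq\rho'$,
  then $\sem M\rho\preceq\sem M\rho'$.
\end{lemma}
\begin{proof}
  By induction on $M$. Variables, abstractions, applications, values and
  $\Omega$ are immediate. Notice that at ground types $x\preceq x'$ and
  $S\subseteq S'$ imply $\eps^Sx\preceq\eps^{S'}x'$.

  \pc Let $M$ be of the form $\varphi(N)$, $\If(N,P,Q)$, $\Let(y,N,P)$ or
  $\Mark(P,N)$. Let $x\preceq x'$ be the two values of $N$. Both values
  of $M$ are definite by the inductive hypothesis, which for $\Let$ we
  apply to $\rho$ and $\rho'$ extended with the same $\e_\nu$. If $x$ or
  $x'$ is $0$, then so is the corresponding value of $M$, and we are
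  done. So let $x=\eps^S\e_v$ and $x'=\eps^{S'}\e_{v'}$, with
  $S\subseteq S'$ and $v\preceq v'$.

  For $\varphi$ we use its monotonicity. For $\If$ and $\Let$, the
  points $v$ and $v'$ have the same integer component. The same branch
  is thus selected on both sides, and the prefixed words are ordered.
  For $\Mark$, write $v=r\ast w$ and $v'=r'\ast w'$, and let
  $y\preceq y'$ be the values of $P$. The values of $M$ are
  $\eps^S(y_0)^r\e_w$ and $\eps^{S'}(y'_0)^{r'}\e_{w'}$. If both are
  nonzero then, since $r\leq r'$, the monomial $(y_0)^r$ divides
  $(y'_0)^{r'}$, as required.

  \pc Let $M=\Use(t,N)$, and choose $\eps_i$ occurring neither in $\rho$
  nor in $\rho'$. The inductive hypothesis gives
  $\sem N(\rho,\eps_i\e_0)\preceq\sem N(\rho',\eps_i\e_0)$.
  By~\eqref{eq:use}, the values of $M$ are obtained from these by mapping
  $0$ to $0$, and $\eps^S\e_v$ to $\eps^{S\setminus\{i\}}\e_{r\ast v}$
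  where $r=1$ if and only if $i\in S$. This map preserves $\preceq$.
\end{proof}

Consider the closed term of $\Lcd$
\[
  K=\lambda g.\;\pi_1\big(g\,\iota_0(\num0)\big)\,;\,
  \pi_0\big(g\,\iota_1(\num0)\big)
  \quad:\quad(\D\iota\To\D\iota)\To\iota\,.
\]

\begin{lemma}\label{lem:K}
  $K\simeq\nul$.
\end{lemma}
\begin{proof}
  Suppose that $g\preceq g$. Since $\e_{(0,0)}\preceq\e_{(1,0)}$ we have
  $g(\e_{(0,0)})\preceq g(\e_{(1,0)})$. If the first vector has a nonzero
  component with letter $1$, then the second has no nonzero component
  with letter $0$. Hence $\sem K(g)=0$.

  Let $T$ be a test of $\Lcd$. The core term $T^\flat$ is monotone. By
  Theorem~\ref{th:adequacy} and Lemma~\ref{lem:normal}, it suffices to
  prove
  \[
    \sem B(\rho,x:=\sem K)=\sem B(\rho,x:=0)
  \]
  for every monotone normal body $B$ whose free variables other than $x$
  have type $\iota$, and every environment $\rho\preceq\rho$ for those
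  variables. We use induction on $B$.

  If $B=x\,N$, let $g=\sem N(\rho,x:=\sem K)$. Lemma~\ref{lem:monotone},
  applied to $K^\flat$ and then to $N$, gives $\sem K\preceq\sem K$ and
  $g\preceq g$. Both sides are therefore $0$. If $B$ is another
  variable, a value or $\Omega$, there is nothing to prove. In the
  remaining cases we apply the inductive hypothesis to the immediate
  subterms. Under $\Let$ we extend $\rho$ by each $\e_\nu$. Under $\Use$
  we extend it by $\eps_i\e_0$ with $\eps_i$ fresh, and
  use~\eqref{eq:use}.
\end{proof}

By a \emph{model} we mean any category in which $\Lcd$ is interpreted
in~\cite[Section~5]{Ehr23b}: a closed differential summable resource
category with fixpoints and an object $\mathsf N$ of integers. We need
little of this structure. The type $\D\iota$ denotes an object
$\mathsf{SN}$ with projections $\pi_0,\pi_1$ and injections
$\iota_0,\iota_1$ such that $\pi_r\iota_r=\mathrm{id}$. Morphisms
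$f_0,f_1$ into $\mathsf N$ are \emph{summable} if $f_r=\pi_rh$ for some
$h$ into $\mathsf{SN}$, and summability is a symmetric
relation~\cite{Ehr23a}.

\begin{theorem}\label{th:nomodel}
  There is no model in which two closed terms of $\Lcd$ have the same
  interpretation exactly when they are related by $\simeq$.
\end{theorem}
\begin{proof}
  In any model $\pi_0,\pi_1$ are summable, with $h=\mathrm{id}$. By
  symmetry there is $h:\mathsf{SN}\to\mathsf{SN}$ with $\pi_0h=\pi_1$ and
  $\pi_1h=\pi_0$, so that $\pi_1h\,\iota_0=\pi_0h\,\iota_1=\mathrm{id}$.
  View $h$ as a global element of the interpretation of
  $\D\iota\To\D\iota$. Applying the interpretation of $K$ to it gives the
  interpretation of $\num0;\num0$, which is that of $\num0$. Applying
  the interpretation of $\nul$ to it gives the zero morphism.

  Suppose that the model identifies $K$ and $\nul$, as it should by
  Lemma~\ref{lem:K}. Then it identifies $\num0$ and $\nul$ at type
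  $\iota$. But the test $\lambda x.x$ separates these two terms.
\end{proof}

\begin{remark}
  The theorem also holds for the fragment without $\nul$ and $+$ which
  the machines of~\cite{Ehr23b} execute: replace $\nul$ by
  $\Y(\lambda x.x)$ in the terms above. With a coin, on the other hand,
  $K$ applied to $\lambda x.\iota_0(\num0)\oplus\iota_1(\num0)$ returns
  $0$ with probability $\frac14$.
\end{remark}

\subsection{Undecidability}
The \emph{finitary} types $\sigma$ are built from $\iota$ and $\To$. The
finitary terms are built from variables of these types by abstraction,
application, and $\num0$, $\num1$, $\nul$ and $\If$ at type $\iota$. They
form both a fragment of $\Lcd$ and a copy of finitary PCF. Let $\fin M$ be
their standard interpretation by monotone functions over the flat poset
$\{\bot,0,1\}$. For closed terms, let $M\lesssim_{\mathsf{fin}}N$ mean
that $\fin{CM}=0$ implies $\fin{CN}=0$ for all finitary tests $C$. This is
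the observational preorder of finitary PCF, and Loader~\cite{Loa01}
proved that it is undecidable.

Derivatives can see more than finitary tests. We hide this information
by performing every call twice. Let
$\Tw(M)=\If(M,\If(M,\num0,\nul),\If(M,\nul,\num1))$ and, for
$\sigma=\sigma_1\To\cdots\To\sigma_k\To\iota$,
\[
  \Dup_\sigma=\lambda f.\lambda x_1\cdots\lambda x_k.\;
  \Tw\big(f\,(\Dup_{\sigma_1}x_1)\cdots(\Dup_{\sigma_k}x_k)\big)\,.
\]
By induction on $\sigma$, $\fin{\Dup_\sigma}$ is the identity. We also
write $\Tw$ and $\Dup$ for the induced maps on the sets $V_\sigma$. We
have $\Tw(x)=x_0^2\,\e_0+(\sum_{\nu>0}x_\nu)^2\e_1$. So $\Tw$ fixes $0$ and
$\e_0$, maps $\e_\nu$ to $\e_1$ for $\nu>0$, and maps $\eps^S\e_\nu$ to $0$
when $S\neq\emptyset$.

Let $\lhd$ be the logical relation between $V_\sigma$ and $\fin\sigma$
which at type $\iota$ consists of $0\lhd\bot$, $\e_0\lhd0$ and
$\e_1\lhd1$. It relates the two interpretations of each finitary
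constant, so $\sem M\lhd\fin M$ for every closed finitary term $M$.

We shall represent normal bodies by finite decision trees. Let $\Gamma$
be a finitary context, $\Theta$ a finite set of further variables of type
$\iota$, and $G$ a ground type. The \emph{trees} are
\[
  \tau::=\bot\mid(X,v)\mid\Case(R,\tau_0,\tau_1)
\]
where $X\subseteq\Theta$, $v\in|G|$ and $\Gamma\vdash R:\iota$ is
finitary. Given $s\in\fin\Gamma$ and an injection $j$ of $\Theta$ into
the positive integers, we define a definite vector $\Val(\tau,s,j)$. It is
$0$ for $\bot$ and $\eps^{j(X)}\e_v$ for $(X,v)$. For
$\Case(R,\tau_0,\tau_1)$ it is $\Val(\tau_r,s,j)$ if $\fin Rs=r$, and $0$
if $\fin Rs=\bot$.

When $G=\iota$, let $\hat\tau$ be the finitary term obtained by replacing
$\Case$ with $\If$, the leaves $(\emptyset,0)$ with $\num0$, the leaves
$(\emptyset,\nu+1)$ with $\num1$, and all other leaves with $\nul$. By
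the description of $\Tw$ above,
\begin{equation}\label{eq:hat}
  \Tw(\Val(\tau,s,j))\lhd\fin{\hat\tau}s\,.
\end{equation}

Last, let $\kappa$ map the points $v\in|G|$ to trees of a common ground
type. The tree $\tau\gg\kappa$ is obtained by replacing each leaf $(X,v)$
of $\tau$ with a copy of $\kappa(v)$. In this copy a leaf $(X',v')$
becomes $(X\cup X',v')$ if $X\cap X'=\emptyset$, and $\bot$ otherwise.
Since $j$ is injective,
\begin{equation}\label{eq:graft}
  \Val(\tau\gg\kappa,s,j)=\sum_v\Val(\tau,s,j)_v\,\Val(\kappa(v),s,j)\,.
\end{equation}

\begin{lemma}\label{lem:trees}
  For every normal body $B$ with free variables in $\Gamma,\Theta$ there
  is a tree $\tau_B$ such that, for all $\rho\lhd s$ on $\Gamma$ and all
  injections $j$,
  \[
    \sem B(\Dup\,\rho,\eps_j)=\Val(\tau_B,s,j)\,.
  \]
  Here $\Dup\,\rho$ maps $y\in\Gamma$ to $\Dup(\rho(y))$, and $\eps_j$
  maps $t\in\Theta$ to $\eps_{j(t)}\e_0$.
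\end{lemma}
\begin{proof}
  By induction on the size of $B$, where variables and values have size
  $1$, for all $\Gamma$ and $\Theta$.

  \pc For $\num v$, $\Omega$ and $t\in\Theta$ we take $(\emptyset,v)$,
  $\bot$ and $(\{t\},0)$ respectively.

  \pc If $B$ is $\varphi(N)$, $\If(N,P,Q)$, $\Let(y,N,P)$ or $\Mark(P,N)$,
  we take $\tau_N\gg\kappa$ and apply~\eqref{eq:graft}, with $\kappa$
  defined as follows.
  \begin{itemize}
  \item For $\varphi$: $\kappa(v)=(\emptyset,\varphi(v))$, or $\bot$ if
    $\varphi(v)$ is undefined.
  \item For $\If$: $\kappa(0)=\tau_P$ and $\kappa(\nu+1)=\tau_Q$.
  \item For $\Let$: $\kappa(\delta,\nu)$ is $\tau_{P[\num\nu/y]}$ with
    $\delta$ prefixed to the points in its leaves.
  \item For $\Mark$: $\kappa(0\ast v)=(\emptyset,v)$ and
    $\kappa(1\ast v)=\tau_P\gg\kappa_v$, where $\kappa_v(0)=(\emptyset,v)$
    and $\kappa_v(\nu+1)=\bot$.
  \end{itemize}

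  \pc If $B=\Use(t,N)$, we add $t$ to $\Theta$ and replace each leaf
  $(X,v)$ of $\tau_N$ by $(X\setminus\{t\},r\ast v)$, where $r=1$ if and
  only if $t\in X$. To check the equation, extend $j$ by an index which
  occurs neither in $\rho$ nor in the range of $j$, and
  apply~\eqref{eq:use}.

  \pc Let $B=y\,(\lambda\vec z_1.B_1)\cdots(\lambda\vec z_k.B_k)$ with
  $y\in\Gamma$. The variables $\vec z_i$ have finitary types and
  $B_i:\iota$. Let $g_i=\sem{\lambda\vec z_i.B_i}(\Dup\,\rho,\eps_j)$. For
  $\vec c\lhd\vec s$, the inductive hypothesis and~\eqref{eq:hat} give
  \[
    \Dup(g_i)(\vec c)=\Tw\big(\sem{B_i}(\Dup\,\rho,\Dup\,\vec c,\eps_j)\big)
    =\Tw\big(\Val(\tau_{B_i},(s,\vec s),j)\big)
    \lhd\fin{\hat\tau_{B_i}}(s,\vec s)\,.
  \]
  Thus $\Dup(g_i)\lhd\fin{\lambda\vec z_i.\hat\tau_{B_i}}s$. Set
  $R=y\,(\lambda\vec z_1.\hat\tau_{B_1})\cdots
  (\lambda\vec z_k.\hat\tau_{B_k})$ and
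  $w=\rho(y)(\Dup\,g_1)\cdots(\Dup\,g_k)$. Since $\rho\lhd s$, we have
  $w\lhd\fin Rs$. In particular $w\in\{0,\e_0,\e_1\}$, so that
  $\sem B(\Dup\,\rho,\eps_j)=\Tw(w)=w$. We can therefore take
  $\tau_B=\Case(R,(\emptyset,0),(\emptyset,1))$.
\end{proof}

\begin{theorem}\label{th:loader}
  For all closed finitary terms $M,N:\sigma$,
  \[
    M\lesssim_{\mathsf{fin}}N\quad\Longleftrightarrow\quad
    \Dup_\sigma M\lesssim\Dup_\sigma N\,.
  \]
  Hence $\lesssim$ is undecidable on closed finitary terms. Both
  statements remain true if $\lesssim$ is defined with all the core tests
  without $\Coin$, monotone or not.
\end{theorem}
\begin{proof}
  Assume that $\Dup\,M\lesssim\Dup\,N$, and let $C$ be a finitary test. We
  have $\sem{C(\Dup\,M)}\lhd\fin{C(\Dup\,M)}=\fin{CM}$. By
  Theorem~\ref{th:adequacy}, $C(\Dup\,M)$ returns $0$ if and only if
  $\fin{CM}=0$. The same holds for $N$, so $M\lesssim_{\mathsf{fin}}N$.

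  Assume that $M\lesssim_{\mathsf{fin}}N$. By
  Proposition~\ref{prop:translation} it suffices to consider a core test
  $T$. Suppose that $T$ returns $0$ on $\Dup\,M$. By
  Theorem~\ref{th:adequacy} and Lemma~\ref{lem:normal} there is a normal
  body $B$ such that $\sem{\lambda x.B}\leq\sem T$ and
  $\sem B(\Dup\sem M)_0\neq0$.

  Apply Lemma~\ref{lem:trees} with $\Gamma=(x:\sigma)$ and
  $\Theta=\emptyset$, and let $C=\lambda x.\hat\tau_B$. For a closed
  finitary term $F:\sigma$ we have $\sem F\lhd\fin F$, and hence
  \[
    \sem B(\Dup\sem F)_0\neq0
    \iff\Val(\tau_B,\fin F,\emptyset)=\e_0\iff\fin{CF}=0\,.
  \]
  So $\fin{CM}=0$, and therefore $\fin{CN}=0$. It follows that
  $\sem T(\Dup\sem N)_0\neq0$, and $T$ returns $0$ on $\Dup\,N$ by
  Theorem~\ref{th:adequacy}.

  The map $M\mapsto\Dup_\sigma M$ is computable, so undecidability follows
  from Loader's theorem.
\end{proof}

\section*{Conclusion}
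Operationally, a term of type $\D\iota$ returns an integer together with
one bit. The term $\D M$ runs $M$ while adding up the bits returned by
its argument, and fails if the total exceeds $1$. With this reading,
adequacy holds for all typed terms, and one coin is enough to observe
each coefficient of a denotation at any type. Without the coin, a larger
input bit can never produce a smaller output bit, although every model
contains a map which does so. Moreover, the full abstraction problem then
contains that of finitary PCF.

\subsection*{Future work}
Our reduction is related to the rewriting system of~\cite{Ehr23b} only
through the model, and a direct simulation would be of interest. We have
not given an intrinsic description of $\lesssim$;
Theorem~\ref{th:loader} limits how effective it could be. The proof of
that theorem relies on the equation $\eps_i^2=0$. It does not apply to
coherent Taylor expansion~\cite{EW25}, which counts calls without bound.
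It is natural to ask for which of the monoids of degrees of~\cite{EW26} a
deterministic calculus has a concrete fully abstract model.

\end{document}
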